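# Kozlov–Maz'ya iteration with $L^2$ data: Landweber structure, the discrepancy principle, and a right-angle threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maxwell showed that Kozlov–Maz'ya iteration is Landweber iteration in fractional Sobolev spaces, and hence is order optimal when noise and discrepancy are measured in those spaces. He asked for a proof that this iteration and its conjugate gradient acceleration remain stable under the $L^2$ discrepancy principle. On domains with a flat accessible surface and a Lipschitz graph as base, in every dimension, we show that the iteration is a preconditioned Landweber iteration in $L^2$, and that the $L^2$ discrepancy principle is convergent and order optimal. The principle fails on every domain with an obtuse edge between the accessible and inaccessible boundaries. For planar domains bounded by two smooth arcs, the exact threshold is the right angle. The conjugate gradient version fails even on Maxwell's test domain.

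## 1. Setting and previous results

As in [M], let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with a Lipschitz dissection $\partial\Omega=S\cup\Pi\cup B$. A function $u\in H^1(\Omega)$ solves a Poisson equation with known right side, and $u=\sigma$, $\partial_nu=\tau$ on $S$. We wish to recover $\phi^\dagger=u|_B$ from $\tau$ and $\sigma+\eta$, where $\eta\in H^{1/2}(S)$ is noise.

Given $\phi_k\in H^{1/2}(B)$, the Kozlov–Maz'ya (KM) iteration solves the Poisson equation twice, with boundary conditions
$$w_k|_B=\phi_k,\quad \partial_nw_k|_S=\tau;\qquad v_k|_S=\sigma+\eta,\quad \partial_nv_k|_B=\partial_nw_k|_B .$$
It then sets $\phi_{k+1}=v_k|_B$. The residual is $r_k=\sigma+\eta-w_k|_S$.

Let $K\phi$ be the trace on $S$ of the harmonic function with value $\phi$ on $B$ and zero Neumann data on $S$. Define $J$ in the same way with $S$ and $B$ interchanged. Put
$$T=I-KJ,\qquad M=I-JK,\qquad N_k=J\sum_{j<k}T^j,\qquad e=\phi^\dagger-\phi_0 .$$
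Then $\phi_{k+1}=\phi_k+Jr_k$ and $r_k=K(\phi^\dagger-\phi_k)+\eta$. Consequently
$$r_k=T^k(Ke+\eta),\qquad \phi^\dagger-\phi_k=M^ke-N_k\eta,\qquad TK=KM,\qquad N_kK=I-M^k. \tag{1}$$

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for $L^2$ norms and inner products, and $\|\cdot\|$ also for $L^2$ operator norms. A star denotes an $L^2$ adjoint.

Let $\mathcal H_S=H^{1/2}_{00}(S)$ and $\mathcal H_B=H^{1/2}_{00}(B)$. They carry the energy inner product $\langle\cdot,\cdot\rangle$, with norm $|\cdot|$: extend by zero to $\partial\Omega$, extend harmonically, and take the Dirichlet integral. Fix $C_0$ such that $\|g\|\le C_0|g|$ on both spaces.

**Previous results.** The iteration and its convergence are due to Kozlov, Maz'ya and Fomin [KM, KMF]. Maxwell [M, §4] proved the following.

> **Maxwell's theorem.** $K:\mathcal H_B\to\mathcal H_S$ is a contraction whose adjoint is $J$, so KM iteration is Landweber iteration. If $e\in\mathcal H_B$, $|\eta|<\delta$, and one stops when $|r_k|<\lambda\delta$ with $\lambda>1$, then the energy error tends to zero with $\delta$. It is $O(\delta^{2\mu/(2\mu+1)})$ if $e\in(I-M)^\mu\mathcal H_B$.

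Engl and Leitão [EL] obtained logarithmic rates for a Mann variant. Du and Jelassi [DJ] identified KM iteration with a preconditioned Richardson method and obtained optimal estimates under general source conditions. Guchhait, Muntean and Lind [GML] recently proved exact-data convergence by alternating projections. All of these work in energy spaces. The $L^2$ methods of [HL], [Jo] and [M, Algorithm 3] are different iterations.

Measurement errors are usually known only in $L^2$. In his experiments Maxwell therefore used the $L^2$ discrepancy principle,
$$\|\eta\|\le\delta,\qquad k_*=\min\{k:\|r_k\|\le\lambda\delta\}, \tag{2}$$
both for KM iteration and for its conjugate gradient version. Both appeared stable, and he wrote: "It would be interesting to have a formal proof of this observation" [M, §7]. I know of no earlier answer.

## 2. New results

Call $\Omega$ a **basin** if $S\subset\mathbb R^{n-1}\times\{0\}$ and
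$$\Omega=\{(x,y):x\in S,\ 0<y<d(x)\},$$
where $d$ is Lipschitz, positive in $S$ and zero on $\partial S$. Put $\kappa^2=1+\|\nabla d\|_\infty^2$. On a basin we regard functions on $B$ as functions of $x$ and use the measure $dx$, which is equivalent to surface measure. Maxwell's test domain is the basin $d(x)=(1-x^2)/2$.

**Theorem 1 (Landweber structure in $L^2$).** On a basin, $K$ and $J$ extend boundedly to $L^2$, and
$$\|T\eta+K\phi\|^2+\|J\eta\|^2\le\|\eta\|^2+\kappa^2\|\phi\|^2\qquad(\eta\in L^2(S),\ \phi\in L^2(B)). \tag{3}$$
In particular, $\|r_{k+1}\|^2+\|\phi_{k+1}-\phi_k\|^2\le\|r_k\|^2$. Moreover, KM iteration has the form
$$\phi_{k+1}=\phi_k+RK^*r_k,$$
where $R$ is a fixed operator on $L^2(B)$ with $\|R\|\le2$ and $(R\psi,\psi)\ge\|\psi\|^2/(2\kappa^2)$.

In general $R$ is not symmetric (Section 5), so the classical Landweber theory does not apply. Its conclusions nevertheless hold.

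**Theorem 2 (the $L^2$ discrepancy principle).** Let $\Omega$ be a basin, $\lambda>1$, $e\in L^2(B)$, and $\eta\in L^2(S)$ with $\|\eta\|\le\delta$. Then $k_*<\infty$, and for every integer $m\ge0$,
$$\|\phi^\dagger-\phi_{k_*}\|\le\Big(7\kappa^2+\frac{\sqrt{2\kappa^3}}{\lambda-1}\Big)\|M^me\|+(\lambda+2)\sqrt m\,\delta. \tag{4}$$
Furthermore:

- **(a)** The error tends to zero as $\delta\to0$, uniformly in $\eta$.
- **(b)** Let $\mu,E>0$. On the class of $e$ satisfying $\|M^me\|\le E(m+1)^{-\mu}$ for all $m$, the error is at most $CE^{1/(2\mu+1)}\delta^{2\mu/(2\mu+1)}$. Along a sequence $\delta\to0$, no method does better on this class, up to a constant factor.
- **(c)** The error bounds persist if $\tau$ is also perturbed by $\zeta\in H^{-1/2}(S)$, provided $\|\eta\|+\|\zeta\|_{H^{-1}(S)}\le\delta$. Here the $H^{-1}$ norm is dual to $\|\nabla g\|$ on $H^1_0(S)$.

By the spectral theorem, Maxwell's source condition implies the condition in (b). So his rate holds, in $L^2(B)$, for noise that is small only in $L^2$ and satisfies no compatibility condition at $\Pi$.

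The next two theorems show that a geometric hypothesis is necessary. Define the worst-case error
$$\mathcal E(\delta)=\sup\{\|\phi^\dagger-\phi_{k_*}\|:\eta\in H^{1/2}(S),\ \|\eta\|\le\delta\}.$$
A **two-arc domain** is a planar Jordan domain for which $\overline S$ and $\overline B$ are regular $C^2$ arcs meeting at interior angles $\omega_\pm\in(0,2\pi)$.

**Theorem 3 (curved surfaces).** Let $\Omega$ be a two-arc domain with $\omega_\pm\le\pi/2$. Then $c_0=\sup_k\|T^k\|<\infty$. For $\lambda>c_0$ and $e\in H^{1/2}(B)$,
$$\mathcal E(\delta)\le C\inf_{m\ge0}\big(\|M^me\|_{H^{1/2}(B)}+\sqrt m\,\delta\big)\longrightarrow0\qquad(\delta\to0).$$
If $\omega_\pm<\pi/2$, the $H^{1/2}(B)$ norm can be replaced by the $L^2(B)$ norm.

Say that $\Omega$ has an **edge point of angle** $\omega\in(0,2\pi)$ if there is a local $C^1$ diffeomorphism $\Psi$ near $0\in\mathbb C\times\mathbb R^{n-2}$, with $D\Psi(0)$ orthogonal, under which $\Omega$, $S$, $B$ correspond to $\{0<\arg<\omega\}$, $\{\arg=0\}$, $\{\arg=\omega\}$.

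**Theorem 4 (failure at obtuse edges).** Suppose $\Omega\subset\mathbb R^n$ has an edge point of angle $\omega>\pi/2$. Let $\lambda>1$, and let $e\in H^{1/2}(B)$ satisfy $M^ke\ne0$ for all $k$. Then $\mathcal E(\delta)=\infty$ for all sufficiently small $\delta$.

The condition on $e$ only excludes finite termination with exact data. The theorem applies, with $\omega=\pi$, to every smooth domain with a smooth nonempty interface $\Pi$. By Theorems 3 and 4, on a two-arc domain rule (2) is a convergent regularization for some $\lambda>1$ **if and only if both angles are at most $\pi/2$**.

Maxwell's conjugate gradient method [M, Algorithms 1 and 2] chooses $\phi_k\in\phi_0+\operatorname{span}\{(JK)^iJr_0:i<k\}$ to minimize $|r_k|$.

**Theorem 5 (failure of conjugate gradients).** Let $\Omega$ be any two-arc domain, $\lambda>1$, $0\ne e\in\mathcal H_B$, and $0<\delta<\|Ke\|/(\lambda+1)$. For the conjugate gradient method stopped by (2), the supremum of $\|\phi^\dagger-\phi_{k_*}\|$ over $\eta\in\mathcal H_S$ with $\|\eta\|\le\delta$ is infinite.

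On Maxwell's test domain, his question thus has a positive answer for KM iteration and a negative one for conjugate gradients. The negative results concern worst-case noise and do not conflict with experiments using random noise on a fixed mesh. I do not prove a positive result for curved $S$ when $n\ge3$.

## 3. Two general lemmas

Put $a(v,w)=\int_\Omega\nabla v\cdot\nabla w$ and $a(v)=a(v,v)$. For $\Gamma=S,B$, let $V_\Gamma=\{v\in H^1(\Omega):v|_\Gamma=0\}$, and let $P_\Gamma$ be the $a$-orthogonal projection onto $V_\Gamma$. For $h\in H^1(\Omega)$,
$$K(h|_B)=((I-P_B)h)|_S,\qquad J(h|_S)=((I-P_S)h)|_B .$$
Hence
$$T(h|_S)=(P_B(I-P_S)h)|_S,\qquad M(h|_B)=(P_S(I-P_B)h)|_B. \tag{5}$$

**Lemma 6.** (i) $T$ maps $H^{1/2}(S)$ boundedly into $\mathcal H_S$, and $M$ maps $H^{1/2}(B)$ boundedly into $\mathcal H_B$. On $\mathcal H_S$ and $\mathcal H_B$ they are nonnegative self-adjoint contractions whose powers tend strongly to zero. Also $|KM^k\psi|\le(2k+1)^{-1/2}|\psi|$.

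(ii) No inequality $\|\psi\|\le C|K\psi|$ holds on $\mathcal H_B$. In particular, the spectrum of $M$ on $\mathcal H_B$ accumulates at $1$.

*Proof.* The operators $K$ and $J$ are injective, by uniqueness for the Cauchy problem. So (i) follows from (5), Maxwell's theorem and the spectral theorem.

Suppose the inequality in (ii) holds. Take $0\ne b\in L^2(B)$ vanishing on a nonempty open subset of $B$. By the Riesz theorem there is $g\in\mathcal H_S$ with $\int_Bb\psi=\langle K\psi,g\rangle$ for all $\psi\in\mathcal H_B$. Let $q$ and $p$ be the harmonic extensions of $g$ and $\psi$. Since $q\in V_B$,
$$\langle K\psi,g\rangle=a(-P_Bp,q)=-a(p,q).$$
Thus $q=0$ and $\partial_nq=-b$ on $B$. Unique continuation gives $q=0$, so $b=0$, a contradiction. It follows that $1$ is in the spectrum of $M$. It is not an eigenvalue, so it is not isolated. ∎

The next lemma adapts the usual discrepancy argument [EHN] so that it does not need self-adjointness.

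**Lemma 7.** Let $Z$ be $L^2(B)$ or $H^{1/2}(B)$. Suppose that for all $k\ge0$,
$$\|T^k\|\le c_0,\quad \|N_k\|\le c_1\sqrt k,\quad \|M^k\psi\|\le c_2\|\psi\|_Z,\quad \|KM^k\psi\|\le \frac{c_3\|\psi\|_Z}{\sqrt{k+1}} .$$
If $e\in Z$ and $\lambda>c_0$, then $k_*<\infty$, and for every $m\ge0$,
$$\|\phi^\dagger-\phi_{k_*}\|\le\Big(c_2+\frac{c_1c_3}{\lambda-c_0}\Big)\|M^me\|_Z+c_1(1+\lambda+c_0)\sqrt m\,\delta .$$

*Proof.* By (1), $\|r_k-KM^ke\|\le c_0\delta$, so $k_*<\infty$. If $k_*>m$, then
$$(\lambda-c_0)\delta<\|KM^{k_*-1}e\|\le c_3(k_*-m)^{-1/2}\|M^me\|_Z .$$
In all cases, therefore,
$$\|N_{k_*}\eta\|\le c_1\sqrt{k_*}\,\delta\le c_1\sqrt m\,\delta+\frac{c_1c_3}{\lambda-c_0}\|M^me\|_Z .$$
Next, $\|KM^{k_*}e\|\le(\lambda+c_0)\delta$ and $M^{k_*}e=M^{k_*}M^me+N_mKM^{k_*}e$. Hence
$$\|M^{k_*}e\|\le c_2\|M^me\|_Z+c_1\sqrt m\,(\lambda+c_0)\delta .$$
Add the two bounds. ∎

## 4. Basins

### 4.1 Proof of inequality (3)

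The inequality is of Rellich type. Rellich identities were applied to mixed problems by Brown [Br], and related eigenvalue comparisons on such domains appear in [BKPS]. We avoid boundary regularity by using translates as test functions, in the spirit of Nirenberg and Savaré [Sa].

For $t>0$ let $\Lambda_t=\{(x,y)\in\Omega:y>d(x)-t\}$. Fix $f\in L^2(S)$, $b\in L^2(B)$, and $\eta,\phi\in C_c^\infty(S)$, regarding $\phi$ as a function on $B$. Let $p\in V_B$ solve
$$a(p,z)=(f,z|_S)\qquad(z\in V_B),$$
and put $g=p|_S$.

**Step 1. We show that $g\in H^1_0(S)$ and**
$$\limsup_{t\to0}\frac1t\int_{\Lambda_t}|\nabla p|^2\le\|f\|^2-\|\nabla g\|^2. \tag{6}$$
Extend $p$ by zero to an $H^1$ function on $\{y>0\}$. The translate $p^t(x,y)=p(x,y+t)$ vanishes outside $\Omega$ and on $\Lambda_t$, so it lies in $V_B$. Therefore
$$
\begin{aligned}
\int_{\Lambda_t}|\nabla p|^2&\le a(p^t-p)=a(p^t)-a(p)-2(f,(p^t-p)|_S)\\
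&=-\int_{S\times(0,t)}\big(|\nabla p|^2+2f\,\partial_yp\big)
\le t\|f\|^2-\int_{S\times(0,t)}|\nabla_xp|^2 .
\end{aligned}
$$
For almost every $y>0$, the slice $p(\cdot,y)$ is an $H^1$ function supported in the compact set $\{d\ge y\}\subset S$. So the averages $g_t=t^{-1}\int_0^tp(\cdot,y)\,dy$ lie in $H^1_0(S)$. They converge to $g$ in $L^2$, and by Jensen's inequality
$$\|\nabla g_t\|^2+\frac1t\int_{\Lambda_t}|\nabla p|^2\le\|f\|^2 .$$
Weak compactness and lower semicontinuity prove the claim.

**Step 2. We show that**
$$|(f,K\phi)|\le\kappa\|\phi\|\,\big(\|f\|^2-\|\nabla g\|^2\big)^{1/2}. \tag{7}$$
For small $t$, the function $Y_t=\phi(x)\big(1-(d(x)-y)/t\big)_+$ equals $\phi$ on $B$, and vanishes on $S$ and outside $\Lambda_t$. It satisfies $\sqrt t\,\|\nabla Y_t\|\le\kappa\|\phi\|+O(t)$. Since $K\phi=-(P_BY_t)|_S$,
$$(f,K\phi)=-a(p,P_BY_t)=-a(p,Y_t).$$
The Cauchy–Schwarz inequality on $\Lambda_t$ and (6) give (7).

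**Step 3. We show that**
$$|(f,T\eta)+(b,J\eta)|\le\|\eta\|\,\big(\|\nabla g\|^2+\|b\|^2\big)^{1/2}. \tag{8}$$
Let $v\in H^1(\Omega)$ satisfy $v|_S=g$ and $a(v,z)=-(b,z|_B)$ for all $z\in V_S$. On $\Omega$ define
$$v_t(x,y)=\begin{cases}g(x),&y\le t,\\ v(x,y-t),&y>t.\end{cases}$$
By Step 1, $v_t\in H^1(\Omega)$, and $v_t-v\in V_S$. Put $I_t=\int_{\Lambda_t}|\nabla v|^2$. Then
$$a(v_t)\le a(v)-I_t+t\|\nabla g\|^2 .$$
Also $(v-v_t)|_B=\int_{(d-t)_+}^d\partial_yv\,dy$, so $\|(v_t-v)|_B\|^2\le tI_t$. Hence
$$
\begin{aligned}
\int_{\Omega\cap\{y<t\}}|\partial_yv|^2&\le a(v_t-v)=a(v_t)-a(v)+2(b,(v_t-v)|_B)\\
&\le t\|\nabla g\|^2-I_t+2\|b\|\sqrt{tI_t}\le t\big(\|\nabla g\|^2+\|b\|^2\big).
\end{aligned} \tag{9}
$$
For small $t$, the function $Z_t=\eta(x)(1-y/t)_+$ lies in $V_B$. Put $h=(I-P_S)Z_t$. Both $p-v$ and $h-Z_t$ lie in $V_S$, so (5) gives
$$(f,T\eta)=a(p,P_Bh)=a(p,h)=a(v,h)=a(v,Z_t)-(b,J\eta).$$
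Finally, $a(v,Z_t)=-t^{-1}\int_{\Omega\cap\{y<t\}}\eta\,\partial_yv+O(\sqrt t)$. Applying (9) and letting $t\to0$ proves (8).

**Conclusion.** Add (7) and (8) and apply Cauchy–Schwarz in $\mathbb R^2$. The terms $\|\nabla g\|^2$ cancel, leaving
$$(f,T\eta+K\phi)+(b,J\eta)\le\big(\|\eta\|^2+\kappa^2\|\phi\|^2\big)^{1/2}\big(\|f\|^2+\|b\|^2\big)^{1/2}.$$
Since $f$ and $b$ are arbitrary, (3) holds for test functions. These are dense in $L^2$ and in $H^{1/2}$ [Mc, Theorem 3.40]. So $K$ and $J$ have bounded extensions to $L^2$ that agree with their original definitions and satisfy (3). ∎

### 4.2 Operator bounds

Taking $\phi=0$ in (3) gives the first inequality below. Taking the adjoint of the contraction $(\eta,\phi)\mapsto T\eta+\kappa^{-1}K\phi$ gives the second:
$$\|J\eta\|^2\le\|\eta\|^2-\|T\eta\|^2,\qquad \kappa^{-2}\|K^*f\|^2\le\|f\|^2-\|T^*f\|^2. \tag{10}$$
Telescoping yields $\sum_j\|JT^j\eta\|^2\le\|\eta\|^2$ and $\sum_j\|K^*T^{*j}f\|^2\le\kappa^2\|f\|^2$. In particular,
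$$\|T\|\le1,\qquad \|N_k\|\le\sqrt k. \tag{11}$$

We next use a square-function argument familiar from the theory of Ritt operators [LM]. Since $I-T=KJ$,
$$(k+1)\big((I-T)T^k\eta,f\big)=\sum_{j=0}^k\big(JT^{k-j}\eta,K^*T^{*j}f\big)\le\kappa\|\eta\|\|f\| .$$
Thus $\|(I-T)T^k\|\le\kappa/(k+1)$. Applying (10) to $T^k\eta$ and to $T^{*k}f$ now gives
$$\|JT^k\|^2\le\frac{2\kappa}{k+1},\qquad \|KM^k\|^2=\|T^kK\|^2\le\frac{2\kappa^3}{k+1}. \tag{12}$$
Since $(I-M)M^k=JT^{\lfloor k/2\rfloor}T^{\lceil k/2\rceil}K$, it follows that
$$\|(I-M)M^k\|\le\frac{4\kappa^2}{k+1}. \tag{13}$$

To bound $M^k$, set $\eta_0=0$ and $\eta_{j+1}=T\eta_j+K\phi$. Then $J\eta_j=(I-M^j)\phi$ by (1). For $k\ge1$, summing (3) gives
$$\sum_{j<2k}\|(I-M^j)\phi\|^2\le2k\kappa^2\|\phi\|^2 .$$
So some $j\in[k,2k)$ has $\|(I-M^j)\phi\|\le\sqrt2\kappa\|\phi\|$. By (13), $\|M^j-M^k\|\le4\kappa^2$. Hence
$$\|M^k\|\le1+\sqrt2\kappa+4\kappa^2\le7\kappa^2. \tag{14}$$
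By Lemma 6 and density, $M^k\to0$ strongly on $L^2(B)$. In particular $K$ is injective on $L^2(B)$, and $K^*$ has dense range.

### 4.3 End of the proof of Theorem 1

Expanding the right sides of (10) with $T=I-KJ$ gives
$$\|J\eta\|^2\le2(J\eta,K^*\eta),\qquad \kappa^{-2}\|K^*\eta\|^2\le2(J\eta,K^*\eta).$$
By the first inequality, $R(K^*\eta)=J\eta$ defines an operator of norm at most $2$ on a dense subspace of $L^2(B)$. The second gives the lower bound for its continuous extension. ∎

### 4.4 Proof of Theorem 2

Lemma 7, with (11), (12) and (14), gives (4). Part (a) follows because $M^me\to0$. For the upper bound in (b), take $m=\lfloor(E/\delta)^{2/(2\mu+1)}\rfloor$.

For the lower bound we use an argument of Lax [La]. The $y\in\mathcal H_B$ for which $\langle\cdot,y\rangle$ is $L^2$-continuous are dense in $\mathcal H_B$, because the embedding into $L^2$ is injective. For such $y$ and any real polynomial $q$,
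$$\langle q(M)^{2j}y,y\rangle\le C_y\|q(M)\|^{2j}\qquad(j\ge1).$$
By the spectral theorem, $|q|\le\|q(M)\|$ on the spectrum of $M$ in $\mathcal H_B$.

By Lemma 6, this spectrum meets $[1-2/k,1-1/k]$ for infinitely many $k\ge4$. Fix an integer $l\ge\mu$. For these $k$ we have $\|(I-M)^lM^k\|\ge k^{-l}/16$. Choose $\psi\in\mathcal H_B$ with $\|\psi\|=1$ and $\|(I-M)^lM^k\psi\|\ge k^{-l}/32$, and put
$$e=cEk^{l-\mu}(I-M)^lM^k\psi .$$
By (13), $\|M^me\|\le CcEk^{l-\mu}(k+m+1)^{-l}$. So $\pm e$ belong to the class in (b) for a fixed small $c>0$.

By (12) and (13), $\|Ke\|\le C'Ek^{-\mu-1/2}=:\delta_k$. The solutions $\phi_0\pm e$ with noise $\mp Ke$ produce identical data. For one of them, any method has error at least $\|e\|\ge cEk^{-\mu}/32$. This is a fixed multiple of $E^{1/(2\mu+1)}\delta_k^{2\mu/(2\mu+1)}$.

For (c), let $z\in V_B$ be harmonic with $\partial_nz=\zeta$ on $S$. Perturbing $\tau$ by $\zeta$ replaces $\eta$ by $\eta-z|_S$ in (1). With $f,p,g$ as in Section 4.1, (6) gives
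$$(f,z|_S)=a(p,z)=\zeta(g)\le\|\zeta\|_{H^{-1}}\|\nabla g\|\le\|\zeta\|_{H^{-1}}\|f\| .$$
Hence $\|\eta-z|_S\|\le\delta$. ∎

## 5. The strip model and Theorem 3

Let $\Sigma=\mathbb R\times(0,1)$, with $S$ the lower side and $B$ the upper side, and let $D=-i\,d/dx$. The Fourier transform gives
$$K=J=\operatorname{sech}D,\qquad T=M=\tanh^2D,\qquad |g|^2=\frac1{2\pi}\int\xi\coth\xi\,|\hat g(\xi)|^2\,d\xi. \tag{15}$$
The operator $\operatorname{sech}D$ is convolution with $\frac12\operatorname{sech}(\pi x/2)$.

For a two-arc domain, take a conformal map $\Phi:\Sigma\to\Omega$ that respects $S$ and $B$. We use Warschawski's theorem [P, Theorem 3.9]: if a conformal map of the disc sends $z_0$ to a Dini-smooth corner of angle $\pi\alpha$, then the modulus of its derivative is comparable to $|z-z_0|^{\alpha-1}$ near $z_0$. This includes smooth points, where $\alpha=1$. It gives
$$|\Phi'(x+iy)|\asymp W(x):=\min(e^{-\omega_+x},e^{\omega_-x}).$$
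Thus both $L^2(S)$ and $L^2(B)$ become $L^2(W\,dx)$, with equivalent norms. By conformal invariance of the Dirichlet integral, $\mathcal H_S$ and $\mathcal H_B$ become $H^{1/2}(\mathbb R)$, and (15) holds on them.

**Proof of Theorem 3.** Put $\omega=\max\omega_\pm$. Let $q$ be holomorphic near the strip $|\operatorname{Im}\xi|\le\omega/2$ and bounded by $A$ on it. By a contour shift and Plancherel's theorem, $q(D)$ has norm at most $A$ on $L^2(e^{-\omega_+x}dx)$ and on $L^2(e^{\omega_-x}dx)$. Splitting a compactly supported $g$ at $x=0$ gives
$$\|q(D)g\|_{L^2(W)}\le\sqrt2A\,\|g\|_{L^2(W)}. \tag{16}$$
As in Section 4.1, the resulting bounds extend by density.

For $\xi=s+ib$ with $|b|\le\pi/4$,
$$1-|\tanh\xi|^2=\cos(2b)\,|\operatorname{sech}\xi|^2\ge0. \tag{17}$$
So (16) gives $\sup_k\|T^k\|<\infty$ and $\sup_k\|M^k\|<\infty$. The symbol of $N_k$ is
$$\operatorname{sech}\xi\sum_{j<k}\tanh^{2j}\xi=\cosh\xi\,(1-\tanh^{2k}\xi).$$
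Its modulus is at most $\min(k|\operatorname{sech}\xi|,2|\cosh\xi|)\le\sqrt{2k}$, so $\|N_k\|\le C\sqrt k$. Lemma 6 supplies the other hypotheses of Lemma 7 for $Z=H^{1/2}(B)$, and shows that $\|M^me\|_Z\to0$.

If $\omega<\pi/2$, then (17) also gives
$$|\operatorname{sech}\xi\,\tanh^{2k}\xi|^2\le\frac1{(2k+1)\cos\omega}\qquad(|\operatorname{Im}\xi|\le\omega/2).$$
So Lemma 7 applies with $Z=L^2(B)$. ∎

**Two remarks on sharpness.** Consider a basin that is also a two-arc domain, such as Maxwell's.

First, for small $|\operatorname{Im}\xi|$, the function $e^{i\xi x}$ lies in complex $L^2(B)$. It is an eigenfunction of $M$ with eigenvalue $\tanh^2\xi$, which can be non-real. So no equivalent inner product on $L^2(B)$ makes KM iteration an ordinary Landweber iteration, and $R$ cannot be symmetric.

Second, fix $0\ne g\in C_c^\infty(\mathbb R)$ and any $A>0$. The noise $\eta_j=Ag(\cdot-j)$ tends to zero in $L^2(S)$, while $|N_k\eta_j|\ge A|Jg|$ for all $k\ge1$. So the $L^2(B)$ norm of the error in Theorem 2 cannot be replaced by the energy norm.

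## 6. Obtuse edges

**Lemma 8.** Suppose $\Omega$ has an edge point of angle $\omega>\pi/2$. Then there are $\gamma>1$ and $k_0$ such that, for every $k_1$, some $G\in\mathcal H_S$ satisfies
$$\|G\|\le1,\qquad \|T^kG\|\ge\gamma^k\quad(k_0\le k\le k_1).$$

*Proof.* **The model.** Write $T_0=\tanh^2D$ and $\|F\|_0^2=\int_{\mathbb R}|F|^2\omega e^{-\omega x}dx$, allowing the value $\infty$. Choose $0\le g\in C_c^\infty(\mathbb R)$ with $\|g\|_0=1/2$, and choose $c$ with $\pi/4<c<\min(\omega,\pi)/2$. The convolution formula gives
$$\int (T_0^kg)\,e^{-cx}dx=(-\tan^2c)^k\int g\,e^{-cx}dx .$$
Apply Cauchy–Schwarz separately on $x<0$ and $x>0$, and use that $T_0$ is a contraction on $L^2(\mathbb R)$. The modulus of the left side is then at most $C(\|T_0^kg\|_0+\|g\|_{L^2(\mathbb R)})$. Fix $1<\gamma<\tan^2c$. It follows that $\|T_0^kg\|_0\ge2\gamma^k$ for all large $k$.

It therefore suffices to construct $G_\varepsilon\in\mathcal H_S$ with
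$$\|G_\varepsilon\|\to\|g\|_0,\qquad \liminf_{\varepsilon\to0}\|T^kG_\varepsilon\|\ge\|T_0^kg\|_0\quad\text{for each }k. \tag{18}$$

**Transfer to $\Omega$.** Use the coordinates
$$(x,y,z)\mapsto\Psi(\varepsilon e^{-\omega(x-iy)},\varepsilon z).$$
For fixed $b$, consider the box $|x|<b$, $0<y<1$, $|z|<\varepsilon^{-1/2}$. Its image shrinks to the edge point as $\varepsilon\to0$. On this box, the Dirichlet form and the surface measure of $S$ are respectively
$$\varepsilon^{n-2}(1+o(1))\int\big(|\nabla_{x,y}v|^2+\omega^2e^{-2\omega x}|\nabla_zv|^2\big),\qquad \varepsilon^{n-1}(1+o(1))\,\omega e^{-\omega x}dx\,dz. \tag{19}$$
Choose $\chi_\varepsilon\in C_c^\infty(\{|z|<\varepsilon^{-1/2}\})$ with $\|\chi_\varepsilon\|=1$ and $\|\nabla\chi_\varepsilon\|\to0$. If $n=2$, omit $z$ and $\chi_\varepsilon$. For $h\in H^1(\Sigma)$ with bounded support, put $\iota h=\varepsilon^{1-n/2}h\chi_\varepsilon$, extended by zero to $\Omega$.

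Let $a_0,V^0_\Gamma,P^0_\Gamma$ be the strip analogues of $a,V_\Gamma,P_\Gamma$. We claim that
$$\limsup_{\varepsilon\to0}\|\nabla P_\Gamma\iota h\|\le2\|\nabla P^0_\Gamma h\|. \tag{20}$$
Take a compactly supported cutoff $\zeta(x)$ that equals $1$ near the support of $h$ and satisfies $|\zeta|,|\zeta'|\le1$. For $v\in V_\Gamma$ with $a(v)=1$, put $\tilde v=\varepsilon^{n/2-1}v$. By (19), uniformly in $v$,
$$a(\iota h,v)=\int\chi_\varepsilon(z)\,a_0\big(h,\zeta\tilde v(\cdot,z)\big)\,dz+o(1).$$
Since $\zeta\tilde v(\cdot,z)\in V^0_\Gamma$, we may replace $h$ by $P^0_\Gamma h$ in the integral. Poincaré's inequality in $y$ gives $\|\nabla_{x,y}(\zeta\tilde v)\|\le2+o(1)$ on the box. This proves (20).

Say that a family $H_\varepsilon\in H^1(\Omega)$ *tracks* $h\in H^1(\Sigma)$ if, for every $\theta>0$, there is $h'\in H^1(\Sigma)$ with bounded support such that
$$\|\nabla(h-h')\|<\theta,\qquad \limsup_{\varepsilon\to0}\|\nabla(H_\varepsilon-\iota h')\|<\theta .$$
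This relation is linear. Moreover, if $H_\varepsilon$ tracks $h$, then $P_\Gamma H_\varepsilon$ tracks $P^0_\Gamma h$, with approximants in $V^0_\Gamma$. To see this, choose $h''\in V_\Gamma^0$ with bounded support and $\|\nabla(P^0_\Gamma h-h'')\|<\theta$. Since $\iota h''\in V_\Gamma$,
$$P_\Gamma H_\varepsilon-\iota h''=P_\Gamma(H_\varepsilon-\iota h')+P_\Gamma\iota(h'-h'').$$
By (20), the upper limit of the gradient norm of the right side is at most $5\theta$.

Now take $h=g(x)(1-y)$, $U=P_B(I-P_S)$ and $U_0=P^0_B(I-P^0_S)$. By induction, $U^k\iota h$ tracks $U_0^kh$, with approximants $h''\in V_B^0$. Put $G_\varepsilon=\varepsilon^{-1/2}(\iota h)|_S$. Then $\|G_\varepsilon\|\to\|g\|_0$ by (19), and $T^kG_\varepsilon=\varepsilon^{-1/2}(U^k\iota h)|_S$ by (5).

For $v\in V_B$, integration in $y$ and (19) show that the $L^2$ norm of $\varepsilon^{-1/2}v$ on the part of $S$ in the box is at most $C_b\|\nabla v\|$. Apply this to $v=U^k\iota h-\iota h''$. Letting $\varepsilon\to0$, then $\theta\to0$, then $b\to\infty$ proves (18). ∎

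**Proof of Theorem 4.** We use one component of the noise to delay stopping and a second to produce the error.

Put $\rho=Ke$. Then $T^k\rho=KM^ke\ne0$ for all $k$, and $\|T^k\rho\|\to0$ by Lemma 6. Increase $k_0$ in Lemma 8, and then take $\delta$ small, so that
$$\sum_{k\ge k_0}2(\lambda+1)\gamma^{-k}<\frac18,\qquad \sum_{k<k_0}\frac{2(\lambda+1)\delta}{\|T^k\rho\|}<\frac18. \tag{21}$$

Fix any $L>0$. By Lemma 6(ii), there is $\psi\in\mathcal H_B$ with $\|\psi\|>2L$ and $C_0|K\psi|<\delta/2$. By spectral truncation we may assume that its spectral measure for $M$ is supported away from $1$. Then the numbers $\beta_k=\|T^kK\psi\|$ are at most $\delta/2$ and are summable. Choose $k_1\ge k_0$ so that
$$\sum_{k>k_1}\beta_k<\frac\delta{16},\qquad\text{and}\qquad \|T^k\rho\|\le\frac\delta4,\quad \|M^k\psi\|\le L\quad\text{for }k>k_1 .$$
Take $G$ from Lemma 8, and put $F_k(t)=\|T^k(\rho+t\delta G)\|$. We claim that some $t\in(0,\frac12]$ satisfies
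$$F_k(t)>(\lambda+1)\delta\quad(k\le k_1),\qquad |F_k(t)-\lambda\delta|>\beta_k\quad(k>k_1). \tag{22}$$

For $k\le k_1$, the set of $t$ violating (22) has diameter at most $2(\lambda+1)/\|T^kG\|$, by the triangle inequality. If $k\ge k_0$, then $\|T^kG\|\ge\gamma^k$. If $k<k_0$ and this set is nonempty, then $\delta\|T^kG\|\ge\|T^k\rho\|$, because $(\lambda+1)\delta\le\|T^k\rho\|/2$. By (21), these sets have total measure less than $1/4$.

For $k>k_1$, suppose that $t<t'$ both violate (22). Then $F_k(t)\ge3\delta/4$ and $F_k(0)\le\delta/4$. By convexity,
$$\frac{2\beta_k}{t'-t}\ge\frac{F_k(t')-F_k(t)}{t'-t}\ge\frac{F_k(t)-F_k(0)}t\ge\delta .$$
So the violating set has diameter at most $2\beta_k/\delta$, and these sets have total measure less than $1/8$. Since $\frac14+\frac18<\frac12$, the claim follows.

For such a $t$, set $\eta^\pm=t\delta G\pm K\psi$. Both have norm at most $\delta$, and their residual norms differ from $F_k(t)$ by at most $\beta_k$. By (22), the two runs stop at the same index $k_*>k_1$. This index is finite by Lemma 6. By (1), the two outputs differ by $2(\psi-M^{k_*}\psi)$, whose norm exceeds $2L$. So one of them has error greater than $L$. Since $L$ was arbitrary, $\mathcal E(\delta)=\infty$. ∎

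## 7. Conjugate gradients: proof of Theorem 5

Noise concentrated at a corner can be negligible in $L^2$ and still dominate the energy norm. Such noise controls the conjugate gradient coefficients.

We use the strip coordinates of Section 5. Put
$$Q=KJ=\operatorname{sech}^2D,\qquad \rho=Ke,\qquad s=\frac{\delta}{2C_0},\qquad \theta=\frac{s}{8(|\rho|+s)} .$$
The $k$th residual minimizes $|p(Q)r_0|$ over polynomials $p$ with $\deg p\le k$ and $p(0)=1$.

**Step 1. A wave packet.** We show that for every $\beta>0$ there are $g\in\mathcal H_S$ and $\alpha>0$ with
$$|g|=1,\qquad |(I-\alpha Q)g|\le\theta,\qquad |\langle K\psi,g\rangle|\le\beta\|\psi\|\quad(\psi\in\mathcal H_B). \tag{23}$$
Let $g$ be $e^{-x^2/(2\ell^2)}\cos\nu x$, normalized so that $|g|=1$, and let $\alpha=\cosh^2\nu$. By (15) and dominated convergence,
$$\lim_{\nu\to\infty}|(I-\alpha Q)g|^2=\frac{\int(1-e^{-2t})^2e^{-\ell^2t^2}dt}{\int e^{-\ell^2t^2}dt}.$$
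Fix $\ell$ so large that this limit is less than $\theta^2$.

Next, (15) gives $\langle K\psi,g\rangle=\int\psi\,q(D)g\,dx$, where $q(\xi)=\xi/\sinh\xi$. This symbol is holomorphic for $|\operatorname{Im}\xi|<\pi$ and tends to zero as $|\operatorname{Re}\xi|\to\infty$. Since $\omega_\pm/2<\pi$, a contour shift and dominated convergence give
$$\int|q(D)g|^2\big(e^{\omega_+x}+e^{-\omega_-x}\big)dx\to0\qquad(\nu\to\infty).$$
The weight here dominates $1/W$. So Cauchy–Schwarz gives (23) for large $\nu$.

**Step 2. The noise.** Put $\rho'=\rho+sg$, and choose $A>0$ with $|(I-\alpha Q)\rho'|\le A\theta$. The translates $g_j=g(\cdot-j)$ tend to zero weakly in $\mathcal H_S$ and strongly in $L^2(S)$. Hence
$$\eta_j=sg+Ag_j$$
satisfies $\|\eta_j\|\le\delta$ for large $j$. Its initial residual is $r^{(j)}=\rho'+Ag_j$.

Let $k_j$ be the stopping index. Since $\|r^{(j)}\|\ge\|\rho\|-\delta>\lambda\delta$, we have $k_j\ge1$. By minimality and translation invariance, the $k$th residual has energy norm at most $|T^k\rho'|+A|T^kg|$. This bound tends to zero and does not depend on $j$. So $k_j\le\bar k$ for some fixed $\bar k$.

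Let $p_j(Q)r^{(j)}$ be the residual at stopping. Comparison with the polynomial $1-\alpha t$ gives
$$|p_j(Q)r^{(j)}|\le2A\theta .$$
On the finite-dimensional space of polynomials of degree at most $\bar k$,
$$|p(Q)r^{(j)}|^2\longrightarrow|p(Q)\rho'|^2+A^2|p(Q)g|^2 .$$
The limit is a positive definite quadratic form, because $\hat g>0$. Thus a subsequence of $(p_j)$ converges to a polynomial $p$ with $|p(Q)g|\le2\theta$.

**Step 3. The error.** The output $\phi^{(j)}$ satisfies $K(\phi^{(j)}-\phi^\dagger)=\eta_j-p_j(Q)r^{(j)}$. Along the subsequence,
$$\langle K(\phi^{(j)}-\phi^\dagger),g\rangle\longrightarrow s-\langle\rho',p(Q)g\rangle\ge s-2\theta(|\rho|+s)=\frac{3s}4 .$$
By (23), $\|\phi^{(j)}-\phi^\dagger\|\ge s/(2\beta)$ for large $j$ in the subsequence. Since $\beta$ was arbitrary, the worst-case error is infinite. ∎
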